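\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\varepsilon}
\newcommand{\nn}[1]{\|#1\|_{\ell_2(X)}}
\DeclareMathOperator{\tr}{trace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A spectral gap forces high dimension: a proof without ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the following theorem of Naor, with an explicit constant. If $\A=(a_{ij})\in M_n(\R)$ is symmetric and stochastic, and $x_1,\ldots,x_n$ are vectors in a finite-dimensional normed space $(X,\|\cdot\|)$, then
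$$
\dim(X)\ge \frac12 \exp\left(\frac{1-\lambda_2(\A)}{4\sqrt{n}}\bigg(\frac{\sum_{i,j=1}^n\|x_i-x_j\|^2}{\sum_{i,j=1}^na_{ij}\|x_i-x_j\|^2}\bigg)^{\frac12}\right).
$$
Earlier proofs approximate $X$ by a Hilbert space and then pass between the two norms, using either complex interpolation or nonlinear Rayleigh quotients. We work with the given norm only. The dimension enters as a bound on the trace of an orthogonal projection in $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge 2$ and $\A=(a_{ij})\in M_n(\R)$ is a symmetric stochastic matrix with eigenvalues $1=\lambda_1(\A)\ge\ldots\ge\lambda_n(\A)$. Normed spaces are real. Our purpose is to give a short proof of the main result of Naor's article~\cite[Theorem~1]{Nao17}, where it appears with an unspecified universal constant in place of $\frac14$.

\begin{theorem}\label{thm:main}
Let $(X,\|\cdot\|)$ be a finite-dimensional normed space. For all $x_1,\ldots,x_n\in X$ for which the denominator below is nonzero,
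\begin{equation}\label{eq:main}
\dim(X)\ge \frac12 \exp\left(\frac14\cdot\frac{1-\lambda_2(\A)}{\sqrt{n}}\bigg(\frac{\sum_{i,j=1}^n\|x_i-x_j\|^2}{\sum_{i,j=1}^na_{ij}\|x_i-x_j\|^2}\bigg)^{\frac12}\right).
\end{equation}
\end{theorem}

The motivation for~\eqref{eq:main} comes from embeddings of graphs. Let $\G$ be a connected $k$-regular graph on $\{1,\ldots,n\}$, where $k\ge3$, with shortest-path metric $d_\G$ and normalized adjacency matrix $\A_\G$. An embedding of $\G$ into $X$ with \emph{average distortion} $D$ consists of vectors $x_1,\ldots,x_n\in X$ such that $\|x_i-x_j\|\le Dd_\G(i,j)$ for all $i,j$, and $\sum_{i,j}\|x_i-x_j\|\ge\sum_{i,j}d_\G(i,j)$. For such vectors and $\A=\A_\G$, the sum in the denominator of~\eqref{eq:main} is at most $nD^2$. A ball of radius $r$ in $\G$ has at most $2k^r$ vertices, so the mean of $d_\G$ is at least a constant multiple of $\log_k n$. By Cauchy--Schwarz, the sum in the numerator is therefore at least a constant multiple of $(n\log_kn)^2$. One thus obtains~\cite[Corollary~2]{Nao17}.

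\begin{corollary}\label{cor:expander}
There is a universal constant $c>0$ such that if $\G$ embeds into $X$ with average distortion $D$, then $\dim(X)\ge \frac12 n^{c(1-\lambda_2(\A_\G))/(D\log k)}$.
\end{corollary}

\subsection{Dimensionality reduction and earlier proofs}
Johnson and Lindenstrauss~\cite{JL84} asked if $O(\log n)$ dimensions always suffice to embed an $n$-point metric space into some normed space with bounded distortion. Bourgain~\cite{Bou85} showed that they do not. Matou\v{s}ek~\cite{Mat96} used real algebraic geometry to show that distortion $D$ can require dimension $n^{\Omega(1/D)}$, which matches the upper bound of~\cite{JLS87} up to the constant in the exponent. Corollary~\ref{cor:expander} says that every bounded-degree expander is such an example. Before~\cite{Nao17}, the known lower bound for expanders was of order $(\log n)^2/D^2$~\cite{LLR95}.

We know of two earlier routes to Theorem~\ref{thm:main}. Both start by equipping $X$ with a Hilbertian norm that is within a factor $\sqrt{\dim(X)}$ of the given one, using John's theorem~\cite{Joh48}. (As noted in~\cite{Nao21}, Auerbach's lemma can be used instead, at the cost of worse constants.) The original route~\cite{Nao17}, developed further in~\cite{Nao21}, interpolates between the two norms. It then applies a spectral gap estimate for uniformly smooth interpolation spaces from~\cite{Nao14}, which rests on Markov type.

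The second route is elementary, and it is the closest to ours. It appears in Naor's survey~\cite[Section~5]{Nao18}; see also the work of Andoni, Naor, Nikolov, Razenshteyn and Waingarten~\cite{ANNRW18} and the exposition of Eskenazis~\cite[Section~4]{Esk22}. After choosing the Hilbertian norm, one takes a suitable integer power $\B$ of the lazy matrix $\frac12(\I+\A)$. A comparison lemma turns a lower bound on the Hilbertian Rayleigh quotient of $\B^2$ into a lower bound on the nonlinear Rayleigh quotient of $\B$ in $X$. One then returns from $\B$ to $\A$ through rules for the nonlinear Rayleigh quotients of products and convex combinations of matrices.

From that argument we keep the idea of running a random walk for a controlled time and paying for it with the triangle inequality. Matrix powers were used for a similar purpose earlier by V.~Lafforgue and Pisier; see~\cite{Pis10,Nao14}. Our observation is that the Hilbertian norm on $X$ is unnecessary. The coordinates of $x_1,\ldots,x_n$ span a subspace of $\R^n$ of dimension at most $\dim(X)$, and only the action of the walk on this subspace matters. Once the vectors are centered, this action has small Hilbert--Schmidt norm, so it shrinks them in every norm. This removes John's theorem, and no comparison or calculus of Rayleigh quotients is needed. It also leads to a stronger inequality that involves the higher eigenvalues of $\A$ (Theorem~\ref{thm:higher}).

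The individual tools that we use are standard. This includes the Hilbert--Schmidt bound for a matrix acting on vector-valued sequences, and also the use of continuous time, which spares us laziness and rounding. For semigroup proofs of vector-valued Poincar\'e inequalities see, e.g.,~\cite{IHV20}. In particular, Fu and Gao~\cite[Proposition~2.6]{FG26} run the heat flow on a graph up to its mixing time and obtain a bound that is logarithmic in the number of vertices.

\subsection{Roadmap}
Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:more} draws two more conclusions from the same computation. Section~\ref{sec:discussion} discusses related statements and the limits of the method.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview}
Let the points $x_1,\ldots,x_n$ move according to the heat equation of $\A$. Each velocity is an average of the original edge vectors, so short edges make the points move slowly. On the other hand, the configuration contracts towards its barycenter within time of order $\log(2\dim(X))/(1-\lambda_2(\A))$. Hence the points could not have been far apart at the start.

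\subsection{The heat flow}
Write $d=\dim(X)$ and $g=1-\lambda_2(\A)$, and set
\begin{equation}\label{eq:ER}
E=\bigg(\sum_{i,j=1}^na_{ij}\|x_i-x_j\|^2\bigg)^{\frac12},\qquad R=\frac{1}{E}\bigg(\frac1n\sum_{i,j=1}^n\|x_i-x_j\|^2\bigg)^{\frac12}.
\end{equation}
We must show that $d\ge\frac12e^{gR/4}$. Since $E$ and $R$ are translation invariant, we assume from now on that $x_1+\ldots+x_n=0$.

Identify $X$ with $\R^d$ using any basis, and let $\x$ be the $n\times d$ matrix whose rows are $x_1,\ldots,x_n$. On $n\times d$ matrices we use the norm $\nn{\x}=(\sum_{i}\|x_i\|^2)^{1/2}$. For $t\ge 0$ define
$$
\HH_t=\big(h_{ij}(t)\big)=e^{t(\A-\I)}=e^{-t}\sum_{m=0}^\infty\frac{t^m}{m!}\A^m.
$$
This matrix is an average of powers of $\A$, so it is symmetric and stochastic.

\begin{lemma}\label{lem:flow}
For every $t\ge0$ we have
\begin{equation}\label{eq:slow}
\nn{\x-\HH_t\x}\le tE
\end{equation}
and
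\begin{equation}\label{eq:shrink}
\nn{\HH_t\x}\le\sqrt d\,e^{-gt}\nn{\x}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:flow}]
Summing $\|x_i-x_j\|^2\le2\|x_i\|^2+2\|x_j\|^2$ over $i,j$ gives $RE\le2\nn{\x}$. So, for $t=R/8$,
\begin{equation}\label{eq:finish}
\frac34\nn{\x}\le\nn{\x}-tE\stackrel{\eqref{eq:slow}}{\le}\nn{\HH_t\x}\stackrel{\eqref{eq:shrink}}{\le}\sqrt d\,e^{-gR/8}\nn{\x}.
\end{equation}
As $E>0$, we have $\x\neq0$. Hence $d\ge\frac9{16}e^{gR/4}\ge\frac12e^{gR/4}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flow}}
The $i$th row of $\frac{\mathrm d}{\mathrm dt}\HH_t\x=\HH_t(\A-\I)\x$ is the convex combination $\sum_{j,k}h_{ij}(t)a_{jk}(x_k-x_j)$. Since $\|\cdot\|^2$ is convex and the columns of $\HH_t$ sum to $1$,
$$
\Big\|\frac{\mathrm d}{\mathrm dt}\HH_t\x\Big\|_{\ell_2(X)}^2\le\sum_{i,j,k=1}^nh_{ij}(t)a_{jk}\|x_k-x_j\|^2=E^2.
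$$
Integrating in time gives~\eqref{eq:slow}.

For~\eqref{eq:shrink}, let $\PP\in M_n(\R)$ be the orthogonal projection of $\R^n$ onto the span $V$ of the $d$ columns of $\x$, and put $\B=(b_{ij})=\HH_t\PP$. Then $\PP\x=\x$, so $\HH_t\x=\B\x$. By the triangle inequality and Cauchy--Schwarz,
\begin{equation}\label{eq:HS}
\nn{\HH_t\x}^2\le\sum_{i=1}^n\bigg(\sum_{j=1}^n|b_{ij}|\,\|x_j\|\bigg)^2\le\bigg(\sum_{i,j=1}^nb_{ij}^2\bigg)\nn{\x}^2.
\end{equation}
Each column of $\x$ sums to zero, so $V$ lies in the orthogonal complement of $(1,\ldots,1)$. On that complement the eigenvalues of the symmetric matrix $\HH_t$ belong to $(0,e^{-gt}]$. Writing $|\cdot|$ for the Euclidean norm on $\R^n$ and $p_1,\ldots,p_n\in V$ for the columns of $\PP$, we conclude that
\begin{equation}\label{eq:trace}
\sum_{i,j=1}^nb_{ij}^2=\sum_{j=1}^n|\HH_tp_j|^2\le e^{-2gt}\sum_{j=1}^n|p_j|^2=e^{-2gt}\tr(\PP)\le de^{-2gt}.
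\end{equation}
Together, \eqref{eq:HS} and~\eqref{eq:trace} give~\eqref{eq:shrink}. This proves Lemma~\ref{lem:flow}, and with it Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:constant}
The constant $\frac14$ in~\eqref{eq:main} cannot be doubled. Take two distinct points of $X=\R$, with $a_{12}=a_{21}=1$. Then $g=2$ and $R=1/\sqrt2$, so any admissible constant is at most $(\log2)/\sqrt2<\frac12$.
\end{remark}

\section{Higher eigenvalues and Hilbert isomorphs}\label{sec:more}

In~\eqref{eq:trace} we allowed every direction in $V$ to decay at the slowest rate. Accounting for the actual rates gives the following strengthening of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:higher}
In the setting of Theorem~\ref{thm:main}, let $R$ be as in~\eqref{eq:ER} and let $m=\min\{\dim(X),n-1\}$. Then
\begin{equation}\label{eq:higher}
\sum_{k=1}^{m}\exp\Big(-\frac{1-\lambda_{k+1}(\A)}{4}R\Big)\ge\frac9{16}.
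\end{equation}
Consequently, if $\lambda_2(\A)<1$, then
\begin{equation}\label{eq:max}
R\le8\max_{1\le k\le m}\frac{\log(2k)}{1-\lambda_{k+1}(\A)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $v_1,\ldots,v_n$ be an orthonormal basis of $\R^n$ with $\A v_k=\lambda_k(\A)v_k$ and $v_1$ constant. The numbers $|\PP v_k|^2$ lie in $[0,1]$, the first of them is zero, and their sum is $\dim(V)\le m$. Since the eigenvalues are nonincreasing,
$$
\sum_{i,j=1}^nb_{ij}^2=\tr(\PP\HH_{2t})=\sum_{k=2}^ne^{-2t(1-\lambda_k(\A))}|\PP v_k|^2\le\sum_{k=1}^{m}e^{-2t(1-\lambda_{k+1}(\A))}.
$$
For $t=R/8$ the left hand side is at least $\frac9{16}$, by~\eqref{eq:HS} and the first two inequalities in~\eqref{eq:finish}. This proves~\eqref{eq:higher}. Because $\sum_{k\ge1}(2k)^{-2}=\pi^2/24<\frac9{16}$, there is $k$ for which the $k$th summand in~\eqref{eq:higher} exceeds $(2k)^{-2}$. This gives~\eqref{eq:max}.
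\end{proof}

For example, if $1-\lambda_2(\A)=\e$ is small while $1-\lambda_3(\A)$ is of order $1$, then~\eqref{eq:max} gives $R=O(1/\e+\log(2d))$. Theorem~\ref{thm:main} gives only $R=O(\log(2d)/\e)$.

In~\cite{Nao17}, Theorem~\ref{thm:main} is deduced from an estimate for spaces that are isomorphic to a Hilbert space~\cite[Theorem~6]{Nao17}. Although we had no need for that estimate, both of its ranges follow quickly from~\eqref{eq:slow}. For $p\ge1$, let $\gamma(\A,\|\cdot\|^p)$ be the least $\gamma$ such that
$$
\forall\,x_1,\ldots,x_n\in X,\qquad\frac1n\sum_{i,j=1}^n\|x_i-x_j\|^p\le\gamma\sum_{i,j=1}^na_{ij}\|x_i-x_j\|^p.
$$

\begin{theorem}[Naor]\label{thm:isomorph}
Suppose that $g=1-\lambda_2(\A)>0$, and that a normed space $(X,\|\cdot\|)$ carries a Hilbertian norm $\|\cdot\|_H$ with $\|y\|_H\le\|y\|\le D\|y\|_H$ for all $y\in X$. Then
$$
\gamma\big(\A,\|\cdot\|^2\big)\le\begin{cases}2D^2/g&\text{if }D\sqrt g\le e,\\ 16\big(\log(D\sqrt g)\big)^2/g^2&\text{if }D\sqrt g>e.\end{cases}
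$$
\end{theorem}

\begin{proof}
Fix $x_1,\ldots,x_n\in X$, not all zero, whose sum is zero. We may replace $X$ by their span. Applying the spectral theorem to each coordinate in an $H$-orthonormal basis gives
$$
\|\HH_t\x\|_{\ell_2(H)}\le e^{-gt}\|\x\|_{\ell_2(H)}\qquad\text{and}\qquad2g\|\x\|_{\ell_2(H)}^2\le\sum_{i,j=1}^na_{ij}\|x_i-x_j\|_H^2\le E^2.
$$
Thus $E>0$ and $\nn{\HH_t\x}\le De^{-gt}E/\sqrt{2g}$. By~\eqref{eq:slow}, for every $t\ge0$,
$$
R\le\frac{2\nn{\x}}{E}\le2t+De^{-gt}\sqrt{2/g}.
$$
In the first range take $t=0$. In the second range take $t=\log(D\sqrt g)/g\ge1/g$, which gives $R\le2t+\sqrt2/g\le4t$. It remains to note that $\gamma(\A,\|\cdot\|^2)$ is the supremum of $R^2$.
\end{proof}

\section{Further discussion and open problems}\label{sec:discussion}

Naor's average John theorem~\cite{Nao21} is proved by duality from a version of Theorem~\ref{thm:main} with first powers of the distances. For symmetric $\A$ with $g>0$, this version reads $\gamma(\A,\|\cdot\|)=O(\log(2d)/g)$. It can also be obtained without ellipsoids, by inserting~\eqref{eq:shrink} into the scheme of~\cite[Section~4]{Esk22}. Indeed, for $t=\log(4d)/(2g)$, every centered configuration satisfies $\nn{\HH_t\x}\le\frac12\nn{\x}$. Hence
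$$
\frac1n\sum_{i,j=1}^n\|x_i-x_j\|^2\le4\nn{\x}^2\le16\nn{\x-\HH_t\x}^2\le16\sum_{i,j=1}^nh_{ij}(t)\|x_i-x_j\|^2,
$$
that is, $\gamma(\HH_t,\|\cdot\|^2)\le16$. At this point one needs an outside result, the extrapolation inequality of Cheng and of de Laat and de la Salle (see~\cite[Proposition~1.4]{Esk22}). It provides a universal constant $K$ such that $\gamma(\B,\|\cdot\|)\le K\gamma(\B,\|\cdot\|^2)$ for every norm and every symmetric stochastic matrix $\B$. The triangle inequality along paths gives $\sum_{i,j}(\A^m)_{ij}\|x_i-x_j\|\le m\sum_{i,j}a_{ij}\|x_i-x_j\|$. Averaging this over the Poisson weights that define $\HH_t$, whose mean is $t$, yields $\gamma(\A,\|\cdot\|)\le t\gamma(\HH_t,\|\cdot\|)\le16Kt$.

This reasoning does not address the problem, raised in~\cite{Nao21}, of constructing the embedding in the average John theorem explicitly. Also, since~\eqref{eq:slow} uses only convexity, it does not recover the improved dependence on the spectral gap that~\cite{Nao17} obtains for uniformly smooth spaces. Finally, we do not know the best constant in the exponent of~\eqref{eq:main}. By Remark~\ref{rem:constant}, it lies between $\frac14$ and $(\log2)/\sqrt2$.

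\end{document}
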